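\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ho}{\widehat\omega}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\Hess}{\operatorname{Hess}}

\title[Populations and Bethe vectors]{Populations of quasi-polynomials and Bethe vectors for Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the trigonometric Gaudin model of a symmetrizable Kac--Moody algebra with a strongly non-integral twist. We show that every solution of the Bethe Ansatz equation generates a population, and that reproduction defines an action of the Weyl group on it.

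We extend the weight function to the members of populations at which it is a priori singular. We prove that the dynamical Weyl group permutes the resulting Bethe vectors by reproduction, and compute the scalar factors. This settles three conjectures of Mukhin and Varchenko. We also prove that the extended Bethe vectors form a basis for generic parameters.
\end{abstract}

\maketitle

\section{Introduction}

The Bethe Ansatz looks for eigenvectors of the trigonometric Gaudin operators among the values of one rational function, the weight function $\om$. The values are taken at the critical points of a master function. It depends on a Lie algebra $\g$, on a tensor product $V$ of irreducible modules placed at points $z_1,\dots,z_n$, and on a weight $\la$. Mukhin and Varchenko \cite{MV} record a critical point as a tuple of polynomials $y=(y_1,\dots,y_r)$. A Wronskian equation then replaces $y_i$ by a new polynomial and $\la$ by $s_i\cdot\la$. If this reproduction can be repeated indefinitely in all directions, $y$ is called super-fertile, and the tuples obtained form its population.

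For example, take $\g=sl_2$ and $V=\C^2$ at a point $z$, with highest vector $v$. The polynomial $1$ reproduces to $x-t$, where $t=(\la+2)z/(\la+1)$. Multiply each Bethe vector by the product of the corresponding roots. The two vectors become $v$ and $(\la+2)Fv$. The dynamical Weyl group sends $v$ to $Fv$, so it agrees with reproduction up to the factor $\la+2$.

The main theorem of \cite{MV} says that for simple $\g$ and strongly non-integral $\la$, the Weyl group acts freely and transitively on the population of a super-fertile tuple. Three conjectures accompany it. Conjecture 3.6 says that critical points are super-fertile, and is proved there in types $A$ and $B$. Conjecture 3.9 says that reproductions generate the Weyl group for every Kac--Moody algebra. Conjecture 5.6 says that the dynamical Weyl group acts on Bethe vectors by reproduction, and is proved there for $sl_2$ and generic $z,\la$.

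We prove the three conjectures for every symmetrizable Kac--Moody algebra, every $z$, and every strongly non-integral $\la$; see Theorems \ref{fertile}, \ref{action} and \ref{weyl}. The condition on $\la$ cannot be dropped, see Remark \ref{sharp}.

The difficulty is that a descendant of a critical point may lie on the poles of $\om$. We introduce a class of tuples, called regular, which consists of the members of populations without base points. We show that $\om$ extends holomorphically to all regular tuples (Theorem \ref{ext}). With the normalization $\ho$ of the example, every regular tuple satisfies
\[
\A_w(\la)\,\ho(y)=\prod_{\gamma>0,\ w\gamma<0}
\frac{\Gamma(\langle\la+\rho,\gamma^\vee\rangle+1)}{\Gamma(\langle\la+\nu+\rho,\gamma^\vee\rangle+1)}\ \ho(wy),
\]
where $\A_w(\la)$ is the dynamical Weyl group operator and $\nu$ is the weight of $\ho(y)$.

The extension also allows us to count populations, a problem raised in \cite[Section 5.1]{MV}. For generic $z,\la$ there are exactly $\dim V[\nu]$ regular tuples, and their Bethe vectors form a basis of $V[\nu]$. The same holds for all real $z$ and all real $\la$ in an explicit region, and then the tuples are real (Theorem \ref{count}). If $V$ has enough fundamental factors, then generically all these tuples are ordinary non-degenerate critical points. We do not know whether this last statement holds for every $V$. The XXX model of \cite[Section 7]{MV} is not treated.

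Untwisted populations were introduced in \cite{MV1} and related to Miura opers in \cite{F1,MV2}. The limit argument in Section \ref{local} is a local version of one in \cite{MV1}. For the exponential twist and simple $\g$, reproduction is studied in \cite{BSZ} under combinatorial hypotheses. The $sl_2$ Weyl symmetry is developed further in \cite{STV}. For simple $\g$, Frenkel \cite[Section 5.5]{F2} proposed attaching eigenvectors to degenerate opers. Some such extension is needed for integral $\la$, by the counterexample in \cite{MV3}. Also for simple $\g$, the spectra of Gaudin algebras are described in \cite{FFR,R,IKR}. Our count is close to those results in that case, and the additional information is that the weight function supplies the eigenvectors. Those works rely on higher Gaudin Hamiltonians, while we use only the quadratic ones. Completeness for $\widehat{sl}_2$ is stated as an expectation in \cite{MMR}. Deducing reality from the Shapovalov form is an idea of \cite{MTV}.

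Section \ref{s2} fixes notation. Populations are treated in Section \ref{s3}, and the extension of $\om$ in Section \ref{s4}. Section \ref{s5} compares the two Weyl group actions, and Section \ref{s6} contains the count. Section \ref{s7} deals with the exponential twist.

\section{Master functions and critical points}\label{s2}

\subsection{Kac--Moody algebras}
Let $\g$ be the Kac--Moody algebra of a symmetrizable Cartan matrix $(a_{ij})_{i,j=1}^r$, with Chevalley generators $E_i,F_i$ and Weyl group $\W$, see \cite{K}. We have $a_{ij}=\langle\al_j,\al_i^\vee\rangle$ and $(\al_i,\al_j)=d_ia_{ij}$ with $d_i>0$. For weights named $\la,\mu,\nu$ we abbreviate $\la_i=\langle\la,\al_i^\vee\rangle$, and so on. Put
\[
w\cdot\mu=w(\mu+\rho)-\rho,\qquad q(\mu)=\tfrac12(\mu,\mu+2\rho),
\]
so that $q(w\cdot\mu)=q(\mu)$. A weight $\la$ is \emph{strongly non-integral} if $\langle w\cdot\la,\al_i^\vee\rangle\notin\Z$ for all $w,i$. We write $M_\la$ for the Verma module and $L_\La$ for the irreducible module. The \emph{depth} of a weight vector in a tensor product of such modules is the top weight minus its weight.

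\subsection{Critical points and descendants}
Fix dominant integral weights $\La_1,\dots,\La_n$, distinct non-zero numbers $z_1,\dots,z_n$, a weight $\la$, and integers $l_i\ge0$. Set $z_0=0$ and $\La_0=\la$. We call $z_0,\dots,z_n$ the \emph{marked points}. Put
\[
T_i=\prod_{s=1}^n(x-z_s)^{\langle\La_s,\al_i^\vee\rangle},\quad
l=\sum_il_i,\quad \beta=\sum_il_i\al_i,\quad \nu=\sum_{s=1}^n\La_s-\beta .
\]
Let $y=(y_1,\dots,y_r)$ be monic polynomials of degrees $l_i$, with roots $t_1,\dots,t_l$. A root $t_a$ of $y_i$ has \emph{colour} $i(a)=i$. The \emph{weight} of a set of roots is $\sum\al_{i(a)}$. The logarithmic derivatives of the master function are
\[
B_a=-\sum_{s=0}^n\frac{(\La_s,\al_{i(a)})}{t_a-z_s}+\sum_{b\ne a}\frac{(\al_{i(a)},\al_{i(b)})}{t_a-t_b}.
\]
The tuple is \emph{off-diagonal} if each $y_i$ has simple roots, none shared with $xT_i\prod_{j\ne i}y_j^{-a_{ij}}$. It is \emph{separated} if all roots and marked points are pairwise distinct. A \emph{critical point} is an off-diagonal tuple with all $B_a=0$. It is \emph{non-degenerate} if $\Hess=\det(\partial B_a/\partial t_b)\neq0$.

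Let $W(f,g)=fg'-f'g$. Suppose that a polynomial $\tilde y_i$ satisfies
\begin{equation}\label{wr}
W(y_i,x^{\la_i+1}\tilde y_i)=\mathrm{const}\cdot x^{\la_i}T_i\prod_{j\ne i}y_j^{-a_{ij}},\qquad \mathrm{const}\ne0 .
\end{equation}
Then the tuple $s_iy=(y_1,\dots,\tilde y_i,\dots,y_r)$, paired with $s_i\cdot\la$, is a \emph{descendant} of $(y,\la)$. If $\la_i\notin\Z$, it is unique, its weight $\nu$ is replaced by $s_i\nu$, and $s_is_iy=y$. The tuple $y$ is \emph{super-fertile} if all iterated descendants exist. They then form the \emph{population} of $(y,\la)$. A point $x_0\ne0$ is a \emph{base point} of the population if every member has a component vanishing at $x_0$.

For any tuple of non-zero polynomials put
\[
\chi=\sum_{s=0}^n\frac{\La_s}{x-z_s}-\sum_i\frac{y_i'}{y_i}\,\al_i,\qquad Q=\tfrac12(\chi,\chi)-(\rho,\chi').
\]
Call $y$ \emph{balanced} if, for some numbers $h_s$,
\[
Q=\sum_{s=0}^n\Big(\frac{q(\La_s)}{(x-z_s)^2}+\frac{h_s}{x-z_s}\Big).
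\]
Separated critical points are balanced, since $q(-\al_i)=0$ and the residue of $Q$ at $t_a$ is $B_a$. For a balanced tuple, the second order terms at a point $x_0$ and at infinity give
\begin{equation}\label{cas}
q(\La-\gamma)=q(\La),\qquad \sum_{s=0}^n\big(q(\La_s)+z_sh_s\big)=q(\la+\nu).
\end{equation}
Here $\gamma$ is the weight of the roots at $x_0$, and $\La$ is the weight attached to $x_0$, which is $0$ if $x_0$ is unmarked.

\begin{lem}\label{limit}
Consider a sequence of balanced tuples of fixed degrees. Suppose that $\la$ converges, that each marked point converges or tends to $\infty$, that the finite limits are distinct, and that the tuples converge projectively. Then the limit tuple is balanced for the surviving marked points, and their $h_s$ converge to those of the limit.

In particular, if $q(\la-\gamma)\ne q(\la)$ for $0<\gamma\le\beta$ in the limit, no root tends to $0$. If $q(\la+\nu+\gamma)\ne q(\la+\nu)$ for $0<\gamma\le\beta$ and no marked point tends to $\infty$, no root tends to $\infty$.
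\end{lem}
\begin{proof}
The functions $Q$ converge locally uniformly off a finite set, so the surviving $h_s$ converge. After subtracting the surviving polar parts, they are holomorphic on larger and larger discs. The limit of the difference is therefore entire. It is rational and vanishes at $\infty$, so it is zero. The remaining claims follow from \eqref{cas}.
\end{proof}

\subsection{The weight function}
Place $\g$-modules $L_s$ at points $z_s$, and a copy of $\g$ at each of $m$ further points $t_a$, all points being distinct. Define a $\g$-homomorphism $\Psi\colon\g^{\otimes m}\otimes\bigotimes_sL_s\to\bigotimes_sL_s$ by
\[
\Psi\Big(\bigotimes_aX_a\otimes\bigotimes_sv_s\Big)=\sum\bigotimes_s
\frac{X_{a_1}\cdots X_{a_k}v_s}{(t_{a_1}-t_{a_2})\cdots(t_{a_{k-1}}-t_{a_k})(t_{a_k}-z_s)} .
\]
The sum is over all ways of distributing the indices $a$ into ordered, possibly empty, words $(a_1,\dots,a_k)$, one for each $s$. If one more element $X$ is placed at a point $t$, then
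\begin{equation}\label{ward}
\Psi(X\otimes e)=\Psi(X(t)e),\qquad X(t)=\sum_p\frac{X^{(p)}}{t-p}.
\end{equation}
Here $p$ runs over the other points, and $X^{(p)}$ acts on the factor at $p$. Indeed, both sides vanish at $t=\infty$ and have simple poles in $t$ with the same residues.

The \emph{weight function} of \cite{SV} is obtained by taking $X_a=F_{i(a)}$ and highest vectors $v_s$. We denote it by $\om$ for $V=L_{\La_1}\otimes\dots\otimes L_{\La_n}$, and by $\om_M$ for $M_\la\otimes V$, where $M_\la$ sits at $0$. A hat denotes multiplication by $t_1\cdots t_l$.

By \eqref{ward}, the weight function has no poles at off-diagonal tuples. Its iterated residues at the marked points give all monomial vectors, so its values span the whole weight space. Iterating \eqref{ward} for any set $I$ of roots of one colour $i$ gives
\begin{equation}\label{red}
\om=\Psi\Big(\prod_{a\in I}F_i(t_a)\,e\Big),\qquad e=\bigotimes_{b\notin I}F_{i(b)}\otimes\bigotimes_sv_s,
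\end{equation}
and likewise for $\om_M$. Here $\Psi$ is formed from the points other than $t_a$, $a\in I$.

Let $\Omega$ be the Casimir tensor. Let $H_s=\sum_{s'\ne s}\Omega^{(s,s')}/(z_s-z_{s'})$ be the Gaudin operators on $M_\la\otimes V$, and let $S$ be the tensor Shapovalov form. For simple $\g$, the operators $z_sH_s$ on singular vectors give the trigonometric Gaudin operators on $V$, up to additive constants; see \cite[Proposition 5.1]{MV}. We use the following known result.

\begin{theorem}[\cite{SV,RV,V}]\label{known}
At a separated critical point, $\om_M$ is singular and $H_s\om_M=h_s\om_M$. The vectors $\om_M$ at different isolated separated critical points are $S$-orthogonal. At such a point, $S(\om_M,\om_M)$ equals $\Hess$ times a non-zero constant depending only on $l_1,\dots,l_r$.
\end{theorem}

See \cite[Section 5]{V}. As noted in the introduction of \cite{V}, the statements and proofs are the same for Kac--Moody algebras.

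\section{Populations}\label{s3}

\subsection{Local reproduction}\label{local}
Let $D$ be a disc with at most one marked point $z$, of dominant integral weight $\La$. Let $\tau_i$ be holomorphic on $D$, with a zero of order $\langle\La,\al_i^\vee\rangle$ at $z$ and no other zeros. A \emph{local tuple} consists of holomorphic functions $y_1,\dots,y_r$ on $D$, none identically zero. Put
\[
f_i=\tau_i\prod_{j\ne i}y_j^{-a_{ij}}.
\]
A \emph{reproduction} in direction $i$ replaces $y_i$ by a holomorphic $\tilde y_i$ with $W(y_i,\tilde y_i)\in\C^*f_i$. This relation is symmetric. The tuple is \emph{fertile} if reproductions exist in all directions. It is \emph{$k$-admissible} if all tuples reached by at most $k$ reproductions are fertile, and \emph{admissible} if this holds for every $k$. These properties are local on $D$. They are preserved by the changes
\begin{equation}\label{gauge}
y_i\mapsto g_iy_i,\qquad \tau_i\mapsto\tau_i\prod_jg_j^{a_{ij}},
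\end{equation}
where the $g_j$ have no zeros.

A local tuple is \emph{off-diagonal} if each $y_i$ has simple zeros, none shared with $f_i$. Such a tuple is fertile exactly when no $f_i/y_i^2$ has a residue. For polynomials and $\tau_i=x^{\la_i}T_i$, these are the equations $B_a=0$.

\begin{lem}\label{closed}
If $(\tau,y)$ is a locally uniform limit of $k$-admissible data, then it is $k$-admissible. In a holomorphic family of fertile tuples, a reproduction given holomorphically along a submanifold extends locally to the family, after shrinking $D$.
\end{lem}
\begin{proof}
Take a circle on which the limit $y_i$ has no zeros. Near the circle, the solutions $\tilde y_i$ have the form $y_i(c+c'\int f_i/y_i^2)$. A reproduction exists inside the circle if and only if this function is single-valued and extends holomorphically inside. This condition is closed. By the Cauchy formula, the extension depends continuously, or holomorphically, on the data and on $c,c'$. Induction on $k$ completes the proof.
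\end{proof}

\begin{lem}\label{adm}
An off-diagonal fertile local tuple is admissible.
\end{lem}
\begin{proof}
We prove $k$-admissibility by induction on $k$, for all discs at once. Shrink $D$ slightly, and consider the reproductions $\tilde y_i+cy_i$. For all but finitely many $c$, this function does not vanish at the zeros of $f_i$. Its zeros are then simple, and the new tuple is off-diagonal.

The new tuple is also fertile. Only directions $j\neq i$ with $a_{ji}\ne0$ need checking. Let $t$ be a zero of $y_j$. Then $f_j$ is multiplied by a power of $\tilde y_i/y_i+c$. The derivative of this function vanishes at $t$, because $f_i(t)=0$. So $f_j/y_j^2$ still has no residue at $t$.

Thus the new tuple is $(k-1)$-admissible for almost all $c$, and for all $c$ by Lemma \ref{closed}.
\end{proof}

\subsection{Regular tuples}
A local tuple is \emph{regular at $x_0$} if, near $x_0$, a chain of reproductions connects it with a tuple having no zeros. It is \emph{regular} if this holds at every point. Regular tuples are admissible by Lemma \ref{adm}.

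\begin{lem}\label{crit}
Let $y$ be admissible. Let $\gamma$ be the weight of its zeros at $x_0$, and let $\La$ be the weight attached to $x_0$. Then $y$ is regular at $x_0$ if and only if $q(\La-\gamma)=q(\La)$. In that case, if $\gamma\ne0$, there is a direction $i$ in which every reproduction lowers the order of $y_i$ at $x_0$.
\end{lem}
\begin{proof}
Put $\mu=\La-\gamma$ and $m=\operatorname{ord}y_i$, so that $\operatorname{ord}f_i=\mu_i+2m$. The non-zero functions in the span of $y_i,\tilde y_i$ have two different orders, with sum $\operatorname{ord}f_i+1$. These orders are $m$ and $m+\mu_i+1$. Hence a reproduction changes $\mu$ to $\mu$ or $s_i\cdot\mu$, and preserves $q(\mu)$. This proves necessity. If $\mu_i<0$, then $m$ is the larger order, and every reproduction lowers it.

Suppose that $q(\mu)=q(\La)$, that is, $(\gamma,\La+\mu+2\rho)=0$. If $\mu$ is dominant, this forces $\gamma=0$. So we can lower orders until $\gamma=0$.
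\end{proof}

A tuple of monic polynomials is called \emph{regular} if all $y_i(0)\ne0$ and it is regular at every point of $\C^*$ for $\tau_i=x^{\la_i}T_i$.

\begin{cor}\label{critreg}
Critical points are regular. A limit of separated critical points, as in Lemma \ref{limit}, is regular if no root tends to $0$.
\end{cor}
\begin{proof}
Admissibility follows from Lemmas \ref{adm} and \ref{closed}. For a critical point, $\gamma$ is a sum of mutually orthogonal simple roots orthogonal to $\La$, so $q(\La-\gamma)=q(\La)$. For a limit, this equality is \eqref{cas}.
\end{proof}

\subsection{The action of the Weyl group}

\begin{theorem}\label{fertile}
Let $\la$ be strongly non-integral. A tuple with all $y_i(0)\ne0$ is regular if and only if it is super-fertile and its population has no base points. All members of the population are then regular. In particular, every critical point is super-fertile.
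\end{theorem}
\begin{proof}
Let $y$ be regular. Termwise integration near $0$ gives a solution $x^{\la_i+1}\tilde y_i$ of \eqref{wr}, with $\tilde y_i$ holomorphic and non-zero at $0$. By local fertility, it continues holomorphically along every path in $\C^*$. Hence $\tilde y_i$ is entire. It has polynomial growth, so it is a polynomial.

The tuple $s_iy$ is obtained from a local reproduction by \eqref{gauge} with $g_i=x^{-\la_i-1}$. This change replaces $\la$ by $s_i\cdot\la$. So $s_iy$ is regular, and $y$ is super-fertile by induction. Repeated use of the last assertion of Lemma \ref{crit} shows that no $x_0$ is a base point.

Conversely, a member of the population that does not vanish at $x_0$ provides the chain required for regularity at $x_0$.
\end{proof}

\begin{theorem}\label{action}
Let $\la$ be strongly non-integral, and let $y$ be super-fertile. The maps $(u,\mu)\mapsto(s_iu,s_i\cdot\mu)$ define a faithful transitive action of $\W$ on the population of $y$. The action is free if $\la+\rho$ has trivial stabilizer in $\W$, which is automatic for simple $\g$.
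\end{theorem}
\begin{proof}
For simple $\g$ this is \cite[Corollary 4.12]{MV}. We use that result in rank two.

Write $y_j=x^{k_j}y_j^0$ with $y_j^0(0)\neq0$, and put $\kappa=\sum k_j\al_j$. Comparing orders at $0$ in \eqref{wr} shows that $s_i$ acts on $(y^0,\la-\kappa)$ by passing to the descendant, and on $\kappa$ by the linear reflection. So we may assume that all $y_j(0)\ne0$.

The group $\W$ has defining relations $s_i^2=1$ and $(s_is_j)^{m_{ij}}=1$, the latter only for pairs $\{i,j\}$ of finite type \cite[Proposition 3.13]{K}. If $a_{ij}=0$, the two maps commute. Otherwise fix a member $u$ of the population. Its descendants in directions $i,j$ are those of $(u_i,u_j)$ for the simple algebra of rank two, with $T_i$ replaced by $T_i\prod_{k\ne i,j}u_k^{-a_{ik}}$ and similarly for $T_j$. These polynomials do not vanish at $0$, so the rank two result gives the relation.

The action is transitive by definition, and it covers the shifted action on $\W\cdot\la$. This gives the claim on freeness. An element acting trivially fixes $\la+\rho$ and each $s_i(\la+\rho)$. It therefore fixes each $\al_i$, and is the identity.
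\end{proof}

\begin{rem}\label{sharp}
Suppose that $y$ is super-fertile but $\la$ is not strongly non-integral. Then some member $(u,\mu)$ has $\mu_i+1=-m\in\Z_{\le0}$. The polynomials $\tilde u_i+cx^mu_i$ give infinitely many descendants of the same weight. Super-fertility itself can also fail. For $sl_3$, $n=0$, $\la_1\notin\Z$ and $\la_1+\la_2=-2$, the critical point $(1,1)$ has no descendant $s_2s_1(1,1)$.

The stabilizer condition cannot be omitted either. Take $\widehat{sl}_3$, $n=0$, $y=(1,1,1)$, and let $\la+\rho$ have coordinates $(-3a,a,2a)$ with $a$ irrational. The translation by $2\al_1-\al_2$ fixes $(y,\la)$.
\end{rem}

\section{Bethe vectors of regular tuples}\label{s4}

\subsection{Extension of the weight function}
A \emph{configuration} consists of finitely many disjoint discs, each with a regular local tuple having finitely many zeros, together with finitely many distinct points outside the discs. A marked point inside a disc carries $L_\La$. An outside point is either a root of some colour or a marked point carrying any highest weight module. In a holomorphic \emph{family} of configurations, the functions $\tau,y$ and all the points may vary, and no zero leaves its disc.

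The weight function is defined on separated configurations. For these we also attach to each disc $D$ the differential form
\[
\theta_D=\bigwedge_{i=1}^r\frac{\bigwedge_ad(t_a-z)}{\prod_{a<b}(t_a-t_b)} .
\]
In the $i$-th factor, $a,b$ run over the zeros of $y_i$ in $D$. The point $z$ is the marked point of $D$, or a constant if there is none.

\begin{theorem}\label{ext}
The weight function has a unique extension to all configurations that is holomorphic in every family. The forms $\theta_D$ are holomorphic in every family whose generic member is separated.
\end{theorem}
\begin{proof}
\emph{Step 1: enlarging a family.} Work near a point $b_0$ of the base $B$. Pass to small discs around the points of the configuration at $b_0$. In each disc, connect the tuple at $b_0$ with a tuple without zeros, and extend the chain over $B$ by Lemma \ref{closed}. Now run the chain backwards. At each step, add to the new function a small multiple $c_k$ of the function it replaces. This gives a family with parameters $(b,c)$, equal to the original one at $c=0$.

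For each $b$, the generic member is separated. Indeed, if a tuple is separated, then a generic $\tilde y_i+cy_i$ vanishes at none of the other points. These include all zeros of $f_i$, so its zeros are simple.

It now suffices to prove holomorphy in generically separated families. Any two such families through the same configuration can be enlarged so as to contain a common generically separated family through it. So the value will depend only on the configuration.

\emph{Step 2: reduction to one cluster.} We use induction on the largest number $k$ of points in a disc, counting zeros with multiplicity and the marked point. The case $k=1$ is clear. Let each disc depend on its own copy of $B$. The polar set of a meromorphic function has pure codimension one, so we may assume that all discs but one, $D$, are separated. After a translation, the marked point of $D$ is fixed.

Let $\Sigma\subset B$ be the set where all $k$ points of $D$ coincide. Off $\Sigma$ we pass to smaller discs and apply the induction hypothesis. Let $b_0\in\Sigma$, with all points at $x_0$. By Lemma \ref{crit}, choose a direction $i$ that lowers the order at $x_0$, and let $u$ be a reproduction of $y$ in this direction.

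Call $b_0$ \emph{elementary} if $u_i(x_0)\ne0$ and $D$ contains exactly one point $p$ besides the zeros of $y_i$. If $u$ has no zeros at $x_0$, then $b_0$ is elementary, since $k\ge2$. Otherwise choose a direction $j$ that lowers the order for $u$. We have $j\ne i$, because $u_i$ already has the smaller order.

Suppose that a simple zero of $y_j$ is the only point besides the zeros of $y_i$. Then $b_0$ is again elementary. Indeed, if $a_{ij}\ne0$, then $u_i(x_0)\ne0$ because $W(u_j,\tilde u_j)(x_0)\ne0$. If $a_{ij}=0$, then $u_i(x_0)\ne0$ because $f_i(x_0)\ne0$.

\emph{Step 3: non-elementary points.} Enlarge the family by two parameters as follows. Replace $u_j$ by $u_j+c_2\tilde u_j$. Reproduce in direction $i$, so as to recover $y_i$ at $c_2=0$. Add $c_1u_i$ to the result.

Let $b=b_0$, and suppose that all $k$ points coincide at $x_1$. If $D$ contains a marked point or a zero of a third colour, that point has not moved, so $x_1=x_0$. Otherwise $y_j$ has a multiple zero. Then $x_1$ is a zero of $W(u_j,\tilde u_j)$, and again $x_1=x_0$ if $D$ is small. Since $\tilde u_j$ has lower order at $x_0$ than $u_j=y_j$, we get $c_2=0$. In the same way $c_1=0$. So in the enlarged family $\Sigma$ has codimension at least two, and Hartogs' theorem applies.

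\emph{Step 4: elementary points.} The only possible zero of $f_i$ in $D$ is $p=p(b)$. Let $m\ge0$ be its order. Then $y_i/u_i=\epsilon(b)+(x-p)^{m+1}\cdot\text{unit}$. So the Weierstrass polynomial of $y_i$ is
\[
Y=(x-p)^{m+1}+\epsilon\sum_{k=0}^me_k(x-p)^k,
\]
with $e_k$ holomorphic in $b$ and $e_0\ne0$.

Apply \eqref{red} to the $m+1$ roots of $Y$. The map $\Psi$ is holomorphic in $b$. The vector at $p$ is killed by $F_i^{m+1}$, by integrability or by the Serre relation. Write $(t-p)F_i(t)=F_i^{(p)}+G(t)$, where $G$ is holomorphic in $D$ and $G(p)=0$. Then
\[
\prod_aF_i(t_a)\,e=\frac{\pm1}{\epsilon e_0}\prod_a\big(F_i^{(p)}+G(t_a)\big)\,e .
\]
The last product is holomorphic and symmetric in the $t_a$. It vanishes when all $t_a=p$. Hence it lies in the ideal generated by the lower coefficients $\epsilon e_k$ of $Y$, and the weight function is holomorphic.

Modulo $dp$, the colour $i$ factor of $\theta_D$ is $\pm\bigwedge_kd(\epsilon e_k)/\operatorname{Disc}Y$. The numerator is divisible by $\epsilon^m$, and the denominator is $\epsilon^m$ times a unit. Finally, either $p$ is the fixed marked point or $dp$ is the remaining factor of $\theta_D$. So $\theta_D$ is holomorphic.
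\end{proof}

For a regular tuple of polynomials, $\om(y)$ and $\om_M(y)$ now denote the extended values. We call $\om(y)\in V[\nu]$ the \emph{Bethe vector} of $y$. For off-diagonal tuples it is the usual one, by continuity.

\subsection{Auxiliary marked points}
Put $N=3l$. For each $j$, we shall add $N$ \emph{auxiliary} marked points $\zeta_{j1},\dots,\zeta_{jN}$ carrying the fundamental weight $\varpi_j$. This multiplies $T_j$ by a polynomial $R_j$ with these roots. It replaces $V$ by $V\otimes U$, where $U$ is a product of fundamental modules. Let $u_+$ be the highest vector of $U$.

\begin{lem}\label{approx}
Let $y$ be regular, and let $\kappa_1,\dots,\kappa_r$ be generic numbers. There are monic tuples $y^\eta$ and polynomials $R_j^\eta$ of degree at most $N$, holomorphic in $\eta$ near $0$, such that
\[
y^0=y,\qquad R_j^0=1,\qquad \lim_{\eta\to0}R_j^\eta(x/\eta)=1+\kappa_jx^N,
\]
and for $\eta\ne0$ the tuple $y^\eta$ is a separated critical point for $(T_jR_j^\eta)$.
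\end{lem}
\begin{proof}
Apply Step 1 above near each root, and restrict to a generic line $c=\epsilon c^0$. Let $y^\epsilon$ be the monic polynomials with the resulting zeros. For $\epsilon\ne0$ they are separated. By \eqref{gauge}, they are locally fertile for $\tau_j=x^{\la_j}T_jg_j^\epsilon$, where $g_j^\epsilon$ is holomorphic near the roots and $g_j^0=1$. This property depends only on $g_j^\epsilon$ modulo $(y_j^\epsilon)^2$. Let $P_j^\epsilon$ be the remainder of $g_j^\epsilon-1$ modulo $(y_j^\epsilon)^2$. Take $\epsilon=\eta^{N+1}$ and
\[
R_j^\eta=1+P_j^\epsilon+\kappa_j\eta^Nx^{N-2l_j}(y_j^\epsilon)^2 .\qedhere
\]
\end{proof}

By Lemma \ref{limit}, it follows that regular tuples are balanced.

\begin{lem}\label{far}
To a family of configurations, add auxiliary points $\xi_k/\eta$ and, possibly, roots $\xi_a'/\eta$ of colour $i$. Here all $\xi_k,\xi'_a$ are distinct and non-zero. The normalized weight function is holomorphic in all variables at $\eta=0$. Its value there is
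\[
\prod_a\Big(F_i\otimes1+1\otimes\sum_k\frac{\xi_a'F_i^{(k)}}{\xi_a'-\xi_k}\Big)\,(\ho\otimes u_+),
\]
where $\ho$ belongs to the original family.
\end{lem}
\begin{proof}
For separated configurations, apply \eqref{red} to the added roots. As $\eta\to0$, the map $\Psi$ tends to $\Psi\otimes1$, where the latter $\Psi$ is formed from the original points and commutes with $F_i$. This gives the formula. In general, enlarge the family to a generically separated one. By Theorem \ref{ext}, poles can occur only where $\eta=0$ and the configuration is not separated. This set has codimension two.
\end{proof}

\begin{theorem}\label{bethe}
Let $y$ be regular. Then $\om_M(y)$ is a non-zero singular vector, and $H_s\om_M(y)=h_s\om_M(y)$. The Bethe vector $\om(y)$ is non-zero if $M_\la$ has no singular vectors of depth $\gamma$ with $0<\gamma\le\beta$. This is the case if $\g$ is simple and $\la$ is strongly non-integral.
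\end{theorem}
\begin{proof}
Apply Theorem \ref{known} to $y^\eta$ and use Lemmas \ref{far} and \ref{limit}. In the limit, $\om_M(y)$ is singular and satisfies the eigenvalue equations.

Let $\psi$ be the functional on $M_\la\otimes V$ that takes the coefficient of the highest vector of $V$ and then sends every monomial $F_{i_1}\cdots F_{i_k}v_\la$ to $1$. It is well defined, since $F_i\mapsto1$ is a character of $\mathfrak n_-$. For separated tuples,
\[
\psi(\om_M)=\sum_{\sigma\in S_l}\frac1{(t_{\sigma_1}-t_{\sigma_2})\cdots(t_{\sigma_{l-1}}-t_{\sigma_l})\,t_{\sigma_l}}=\frac1{t_1\cdots t_l}.
\]
By continuity, $\psi(\ho_M(y))=1$ for every regular $y$.

In a non-zero singular vector of $M_\la\otimes V$, the terms of maximal weight in the first factor involve only singular vectors of $M_\la$. Under our hypothesis, the term $v_\la\otimes\om(y)$ must therefore be non-zero.
\end{proof}

\section{Weyl group actions on Bethe vectors}\label{s5}

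\subsection{The dynamical Weyl group}
We recall the operators of \cite{TV,EV}, normalized as in \cite{MV}. Let $\g=sl_2$, and write $F^{[k]}=F^k/k!$ and $E^{[k]}=E^k/k!$. For a large positive integer $\la$ and $v\in V[\nu]$, the singular vector in $M_\la\otimes V$ with leading term $v_\la\otimes v$ is
\[
\mathbf v=\sum_k\frac{(-1)^k\,F^{[k]}v_\la\otimes E^kv}{\la(\la-1)\cdots(\la-k+1)} .
\]
By definition, $\A(\la)v$ is the coefficient of $F^{[\la+1]}v_\la$ in $F^{[\la+\nu+1]}\mathbf v$. Expanding, we get
\begin{equation}\label{A}
\A(\la)|_{V[\nu]}=\sum_{k\ge\max(0,-\nu)}(-1)^k\frac{\la+1}{\la+1-k}\,F^{[k+\nu]}E^{[k]},
\end{equation}
which defines $\A(\la)$ for all $\la\notin\Z$.

For general $\g$, the operator $\A_{s_i}(\la)$ is given by \eqref{A} with $E_i,F_i,\la_i,\nu_i$. The operators $\A_w(\la)$ are determined by the rule $\A_{s_iw}(\la)=\A_{s_i}(w\cdot\la)\A_w(\la)$ whenever $s_iw$ is longer than $w$; see \cite[Section 4]{EV}. Put
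\[
\mathsf k(a,m)=\frac{\Gamma(a+2)}{\Gamma(a+m+2)}.
\]

\subsection{The case of $sl_2$}

\begin{prop}\label{sl2}
Let $\g=sl_2$ and $\la\notin\Z$. Let $y$ be a critical point, with descendant $\tilde y$. Then $\A(\la)\ho(y)=\mathsf k(\la,\nu)\,\ho(\tilde y)$.
\end{prop}
\begin{proof}
The critical points $(\la,y)$ are given by $l$ equations in $l+1$ unknowns. For fixed $\la\notin\Z$, they form a bounded set by Lemma \ref{limit}, hence a finite set. So our point lies on an irreducible curve of critical points on which $\la$ is not constant.

The polynomial $\tilde y$ depends rationally on the point of this curve. By \cite[Theorem 3.2]{MV}, it is off-diagonal for all but finitely many $\la\notin\Z_{<0}$. Both sides of the identity are thus rational on the curve, and they are continuous at our point by Theorem \ref{ext}. It suffices to treat large positive integers $\la$, with $y$ and $\tilde y$ both off-diagonal.

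Put $Y_c=x^{\la+1}\tilde y+cy$, and consider
\[
\phi(c)=\prod_{Y_c(t)=0}tF(t)\ (v_\la\otimes v_1\otimes\dots\otimes v_n),\qquad
tF(t)=F^{(0)}+\sum_{s\ge1}\frac{t\,F^{(s)}}{t-z_s}.
\]
For $c\ne0$, the polynomial $Y_c$ is regular and $\phi(c)=\ho_M(Y_c)$. So $\phi$ is holomorphic on $\C^*$ by Theorem \ref{ext}.

The operator $tF(t)$ is holomorphic at $t=0$ and $t=\infty$, with values $F^{(0)}$ and $F$. As $c\to0$, the roots of $Y_c$ tend to those of $\tilde y$ and to $0$. As $c\to\infty$, they tend to those of $y$ and to $\infty$, the latter with multiplicity $\la+\nu+1$. Hence $\phi$ is holomorphic on the whole sphere, and is constant. The equality $\phi(0)=\phi(\infty)$ reads
\[
F^{\la+1}v_\la\otimes\ho(\tilde y)+\text{lower terms}=F^{\la+\nu+1}\,\ho_M(y).
\]
The vector $\ho_M(y)$ is singular, with leading term $v_\la\otimes\ho(y)$. The definition of $\A(\la)$ now gives the claim.
\end{proof}

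\subsection{The general case}

\begin{theorem}\label{weyl}
Let $\g$ be a symmetrizable Kac--Moody algebra, and let $\la$ be strongly non-integral. For every regular tuple $y$ and every $w\in\W$,
\[
\A_w(\la)\,\ho(y)=\prod_{\gamma>0,\ w\gamma<0}
\frac{\Gamma(\langle\la+\rho,\gamma^\vee\rangle+1)}{\Gamma(\langle\la+\nu+\rho,\gamma^\vee\rangle+1)}\ \ho(wy),
\]
where $\gamma$ runs over roots. The scalar is finite and non-zero.
\end{theorem}
\begin{proof}
All descendants of $y$ are regular by Theorem \ref{fertile}. By induction along a reduced word, it suffices to show that
\begin{equation}\label{si}
\A_{s_i}(\la)\,\ho(y)=\mathsf k(\la_i,\nu_i)\,\ho(s_iy).
\end{equation}

First let $y$ be separated, and apply \eqref{red} to all roots of $y_i$. For the subalgebra $sl_2$ generated by $E_i,F_i$, each $F_j$ with $j\neq i$ is a highest vector of an irreducible module of highest weight $-a_{ij}$. So $\om(y)$ is the image under $\Psi$ of the $sl_2$ Bethe vector of $y_i$, for the polynomial $T=T_i\prod_{j\ne i}y_j^{-a_{ij}}$.

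The same is true of $\om(s_iy)$ and $\tilde y_i$. Indeed, both extended vectors are limits along the local family $\tilde y_i+\epsilon x^{-\la_i-1}y_i$, in which $\Psi$ does not change. The map $\Psi$ commutes with $sl_2$, hence with \eqref{A}. Proposition \ref{sl2} gives \eqref{si}.

Now let $y$ be any regular tuple. If $l=0$ it is separated. Otherwise take $y^\eta$ from Lemma \ref{approx}. For $\eta\ne0$, we have in $V\otimes U$
\begin{equation}\label{eta}
\A_{s_i}(\la)\,\ho(y^\eta)=\mathsf k(\la_i,\nu_i+N)\,\ho(s_iy^\eta).
\end{equation}
Equation \eqref{wr} is a triangular linear system for $\tilde y_i$, with non-integer diagonal entries. Hence, suitably normalized, $\tilde y_i^\eta$ is holomorphic in $\eta$ and tends to $\tilde y_i$. The same argument after the substitution $x\mapsto x/\eta$ shows that its $N$ additional roots are $\xi_a'/\eta$, where the $\xi'_a$ tend to the roots of
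\[
Y=\frac1{\la_i+\nu_i+1}+\frac{\kappa_ix^N}{\la_i+\nu_i+1+N}.
\]
This $Y$ is the $sl_2$ descendant of $1$ for the weight $\la_i+\nu_i$ and the polynomial $T=1+\kappa_ix^N$.

Let $\eta\to0$ in \eqref{eta}, using Lemma \ref{far}. Take the coefficient of $F_i^{[N]}u_+$, which spans its weight space in $U$. By \eqref{A}, the left side gives $\A_{s_i}(\la)\ho(y)$. The right side gives $\mathsf k(\la_i,\nu_i+N)K\,\ho(s_iy)$, where $K$ is defined by $\ho(Y)=KF_i^{[N]}u_+$. Proposition \ref{sl2}, applied to the pair $1,Y$, shows that $K=\mathsf k(\la_i+\nu_i,N)^{-1}$. Since $\mathsf k(a,m+N)=\mathsf k(a,m)\,\mathsf k(a+m,N)$, we obtain \eqref{si}.
\end{proof}

\section{Counting populations}\label{s6}

In this section the weights $\La_s$ and $\varpi_j$ lie in a real form of the weight space. Call $\la$ \emph{large} if it is real and
\[
q(\la-\gamma)<q(\la),\qquad q(\la+\nu+\gamma)>q(\la+\nu)\qquad\text{for }0<\gamma\le\beta .
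\]
These inequalities define an open convex set, which contains all real $\la$ with all $\la_i\gg0$. They remain true when auxiliary points are added.

\begin{theorem}\label{count}
Let $\g$ be a symmetrizable Kac--Moody algebra, and put $d=\dim V[\nu]$.
\begin{enumerate}
\item If $z_1,\dots,z_n$ are real and $\la$ is large, there are exactly $d$ regular tuples of degrees $l_1,\dots,l_r$. They have real coefficients, and their Bethe vectors form a basis of $V[\nu]$.
\item Apart from reality, the same holds for all $(z,\la)$ in a non-empty Zariski open set.
\item If each fundamental weight occurs at least $3l$ times among the $\La_s$, then for generic $(z,\la)$ all these tuples are non-degenerate critical points.
\end{enumerate}
\end{theorem}

Suppose in addition that $\la$ is strongly non-integral and $\la+\rho$ has trivial stabilizer. By Theorems \ref{fertile} and \ref{action}, $d$ is then the number of populations without base points that have a member of type $(\nu,\la)$.

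The plan is to add auxiliary points, to show that the span of the Bethe vectors does not depend on them, and then to send them to infinity. We may assume that $l>0$. Until the end of Section \ref{pfi}, $z$ is real and $\la$ is large.

\subsection{The span of the Bethe vectors}
The module $M_\la$ has no singular vectors of depth $0<\gamma\le\beta$. So its Shapovalov form is non-degenerate in these depths for all large $\la$. It is positive definite when $\la$ is dominant integral \cite[Theorem 11.7]{K}, hence for all large $\la$ by convexity. Thus $S$ is positive definite on the real vectors of $M_\la\otimes V\otimes U$ of depth at most $\beta$.

\begin{lem}\label{span}
For any monic tuple $y$ and distinct points $\zeta_{jk}$, one can choose $l_j$ of the points $\zeta_{j1},\dots,\zeta_{jN}$, none a root of $y_1\cdots y_r$, such that the functions $(x-\zeta_{jk})^{-2}$ form a basis of $\C[x]/(y_j)$.
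\end{lem}
\begin{proof}
At least $2l_j$ of the points are not roots. A non-zero functional on $\C[x]/(y_j)$ has the form $f\mapsto\sum_{y_j=0}\operatorname{Res}fP/y_j$, with $P\neq0$ and $\deg P<l_j$. Its value on $(x-\zeta)^{-2}$ is $-(P/y_j)'(\zeta)$, which has at most $2l_j-2$ zeros.
\end{proof}

Let $Z$ be the space of positions $\zeta$ of the auxiliary points, distinct from each other and from $z_0,\dots,z_n$. Let $X^\circ$ be the set of pairs $(\zeta,y)$ such that $y$ is a separated critical point for the enlarged data. We have $\partial B_a/\partial\zeta_{jk}=-d_j(t_a-\zeta_{jk})^{-2}$ if $i(a)=j$, and $0$ otherwise. By Lemma \ref{span}, $X^\circ$ is smooth of dimension $\dim Z$.

Every tuple $y$ that is separated for the original data occurs in $X^\circ$. Indeed, the equations only prescribe $R_j'/R_j$ at the roots of $y_j$. They can be solved by interpolation, and a generic multiple of $y_j^2$ can be added to $R_j$.

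Let $X$ be the closure of $X^\circ$ in the product of $Z$ with the space of monic tuples. By Lemma \ref{limit}, the projection $\pi\colon X\to Z$ is proper, hence finite. By Corollary \ref{critreg}, all points of $X$ are regular tuples. For generic $\zeta$, the fiber lies in $X^\circ$ and consists of non-degenerate critical points. Write $\om_p\in M_\la\otimes V\otimes U$ for the weight function at $p\in X$.

\begin{prop}\label{const}
For generic $\zeta$, the span $\mathcal B$ of the vectors $\om_p$, $p\in\pi^{-1}(\zeta)$, does not depend on $\zeta$. If $\zeta$ is also real, these tuples are real and the $\om_p$ form an orthogonal basis of $\mathcal B$.
\end{prop}
\begin{proof}
By Theorem \ref{known}, the $\om_p$ are orthogonal and have non-zero squares. The projector onto their span is
\[
\Pi(\zeta)=\sum_{p\in\pi^{-1}(\zeta)}\frac{S(\om_p,\,\cdot\,)\,\om_p}{S(\om_p,\om_p)},
\]
a rational function of $\zeta$. Let $\zeta$ be real. If $p\ne\bar p$, then $S(\om_p,\overline{\om_p})=0$, which contradicts positivity. So all $p$ are real, and $\Pi(\zeta)$ has norm at most $1$.

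We claim that $\Pi$ has no poles in $Z$. Up to a constant, $\Pi\,d\zeta$ is the trace under $\pi$ of the form $S(\om_p,\cdot)\,\om_p\,d\zeta/\Hess$. The trace of a holomorphic top form under a finite map of manifolds is holomorphic. The normalization of $X$ is smooth outside codimension two. So it suffices to show that the form is holomorphic at smooth points of the normalization.

There $\om_p$ is holomorphic by Theorem \ref{ext}. Near such a point, let $\zeta''$ be the $l$ coordinates chosen in Lemma \ref{span}, and let $\zeta'$ be the others. The equations $dB_a=0$ give
\[
\frac{d\zeta}{\Hess}=\pm\frac{dt\wedge d\zeta'}{\det(\partial B/\partial\zeta'')}.
\]
By the choice of $\zeta''$, the determinant is a unit times the product of the Vandermonde determinants of the roots of $y_1,\dots,y_r$. Take small discs $D$ around the roots. Their marked points are either fixed or among the $\zeta'$. So the right side is a unit times $\bigwedge_D\theta_D\wedge d\zeta'$, which is holomorphic by Theorem \ref{ext}. The claim follows.

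The complement of $Z$ is a union of real hyperplanes, and $\Pi$ is bounded on real points. So it has no poles along these hyperplanes either. A polynomial bounded on real points is constant.
\end{proof}

Let $\mathcal S$ be the space of singular vectors of depth $\beta$ in $M_\la\otimes V$. By positivity, it is the orthogonal complement of $\sum_iF_i(M_\la\otimes V)$ in that weight space. Since $M_\la\otimes V$ is freely generated by $v_\la\otimes V$ over $U(\mathfrak n_-)$, we get $\dim\mathcal S=d$. Taking the leading term is an injective map $\mathcal S\to V[\nu]$, as in the proof of Theorem \ref{bethe}, hence an isomorphism. Put
\[
C=\sum_{s=0}^nq(\La_s)+\sum_{0\le s<s'\le n}\Omega^{(s,s')} .
\]
This is half of the Casimir operator of $M_\la\otimes V$, and we let it act on $M_\la\otimes V\otimes U$.

\begin{lem}\label{contain}
In depth $\beta$, the eigenspace of $C$ with eigenvalue $q(\la+\nu)$ is $\mathcal S\otimes u_+$. It is contained in $\mathcal B$.
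\end{lem}
\begin{proof}
By positivity, $M_\la\otimes V$ is generated in depths at most $\beta$ by its singular vectors. On the submodule generated by a singular vector of weight $\la+\nu+\gamma$, the operator $C$ acts by $q(\la+\nu+\gamma)$. Since $\la$ is large, the first claim follows.

The Gaudin operators of the enlarged data preserve $\mathcal B$ for generic $\zeta$, and $\sum_{s\le n}(q(\La_s)+z_sH_s)\to C$ as $\zeta\to\infty$. So $C$ preserves $\mathcal B$. Hence so does its spectral projector, which is the orthogonal projector onto $\mathcal S\otimes u_+$. By continuity, $\mathcal B$ contains $\om_p$ for every $p=(\zeta,y)\in X^\circ$. The $u_+$-component of $\om_p$ is $\om_M(y)$. Here $y$ is an arbitrary separated tuple, so these components span the whole weight space of $M_\la\otimes V$. Their projections span $\mathcal S$.
\end{proof}

\subsection{Proof of part (1)}\label{pfi}
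Put $\zeta=\zeta^0/\eta$, with $\zeta^0$ real and generic, and let $\eta\to0^+$. The fiber of $\pi$ consists of real algebraic branches. Their Bethe vectors, scaled to length one, tend to an orthonormal basis of $\mathcal B$ made of eigenvectors of $C$.

By Lemma \ref{limit} and \eqref{cas}, the eigenvalue on a branch is $q(\la+\nu+\gamma)$, where $\gamma$ is the weight of the roots that tend to $\infty$. By Lemma \ref{contain}, exactly $d$ branches have $\gamma=0$. These branches tend to real tuples $y^{(1)},\dots,y^{(d)}$, which are regular by Corollary \ref{critreg}.

By Lemma \ref{far}, their Bethe vectors tend to $\om_M(y^{(k)})\otimes u_+$. These limits are non-zero by Theorem \ref{bethe}, and they are mutually orthogonal. So the $y^{(k)}$ are distinct, and the $\om(y^{(k)})$ form a basis of $V[\nu]$.

It remains to show that there are no other regular tuples. Let $\mathcal P$ be the affine space of tuples $R=(R_j)$ with $\deg R_j\le N$ and $R_j(0)=1$. Let $\overline X$ be the closure of the image of $X^\circ$ in the product of $\mathcal P$ with the space of monic tuples. It has pure dimension $\dim\mathcal P$.

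By Lemma \ref{approx} and Corollary \ref{critreg}, the fiber of $\overline X$ over $R=1$ is exactly the set of regular tuples. This fiber is bounded by Lemma \ref{limit}, hence finite. So the map $\overline X\to\mathcal P$ is open at each point of the fiber. Every regular tuple is therefore a limit of points lying over $\zeta^0/\eta$, and is one of the $y^{(k)}$. \qed

\subsection{Proof of parts (2) and (3)}
Let $z$ and $\la$ vary. Take the closure of the set of all $(z,\la,R,y,\om(y))$, where $y$ is a separated critical point for $(T_jR_j)$ and $\om(y)\in V[\nu]$. Consider its part where $R=1$, all $y_i(0)\ne0$, and the marked points are distinct. By Lemma \ref{approx}, Corollary \ref{critreg}, and Theorem \ref{ext} applied along curves, this part is exactly the set of regular tuples together with their Bethe vectors.

So the conclusion of (2) holds on a constructible set of parameters $(z,\la)$. By (1), this set contains a real open set. It is therefore Zariski dense, and contains a non-empty Zariski open set.

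For (3), regard $N$ of the points of each weight $\varpi_j$ as auxiliary. Let the other marked points be real, and let $\la$ be large for them. We claim that every regular tuple lies in $X$. Take $y^\epsilon$ and $g_j^\epsilon$ as in the proof of Lemma \ref{approx}. By Lemma \ref{span} and the implicit function theorem, a small motion of the points $\zeta''$ changes $T_j'/T_j$ by $(g_j^\epsilon)'/g_j^\epsilon$ modulo $y_j^\epsilon$. This makes $y^\epsilon$ a separated critical point, and proves the claim.

So for generic $\zeta$ all regular tuples are non-degenerate critical points. The set of parameters with this property is constructible and Zariski dense. \qed

\section{Exponential populations}\label{s7}

Replace $x^{\la_i}$ by $e^{\la_ix}$ in the master function, and allow marked points and roots at $0$. Descendants are now defined by
\[
W(y_i,e^{\la_ix}\tilde y_i)=\mathrm{const}\cdot e^{\la_ix}T_i\prod_{j\ne i}y_j^{-a_{ij}},
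\]
and are paired with $s_i\la$. The following is Conjecture 6.5 of \cite{MV}, proved there in types $A$ and $B$.

\begin{theorem}
For every symmetrizable Kac--Moody algebra and every $\la$, each critical point of the exponential master function is super-fertile.
\end{theorem}
\begin{proof}
By Lemma \ref{adm}, a critical point is admissible at every point of $\C$ for $\tau_i=e^{\la_ix}T_i$. Let $y$ be any admissible tuple of polynomials. Then $f_i/y_i^2$ is $e^{\la_ix}$ times a rational function, and has no residues. So it has a primitive of the same form. The product of this primitive with $y_i$ is entire, and thus equals $e^{\la_ix}\tilde y_i$ for a polynomial $\tilde y_i$. By \eqref{gauge} with $g_i=e^{-\la_ix}$, every descendant is admissible for $s_i\la$. The claim follows by induction.
\end{proof}

\end{document}
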